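\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ques}[prop]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Perf}{Perf}
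\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ad}{ad}

\title[Symmetric products of singular curves]{Symmetric products of singular curves and moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an integral projective curve with arbitrary singularities. Let $\wt M$ be any resolution of the compactified moduli space of stable rank $r$ bundles on $X$ with fixed determinant of coprime degree. We prove that the functor of Lee and Narasimhan embeds the perfect complexes on the $k$-th symmetric product of $X$ into the derived category of $\wt M$ for $k\le (r-1)(\tilde g+s-1)+s'$. Here $\tilde g$ is the geometric genus, $s$ is the number of singular points, and $s'$ is the number of singular points other than nodes and ordinary cusps. The bound is optimal for every rank, geometric genus and list of $\delta$-invariants. In particular, the range known for smooth curves does not extend to singular curves in terms of the arithmetic genus.
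\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral projective curve of arithmetic genus $g\ge2$. Fix $r\ge2$ and a line bundle $L$ whose degree $d$ is prime to $r$. Stable torsion-free sheaves of rank $r$ and degree $d$ on $X$ have a fine projective moduli space (cf. \cite[Chapter 5]{Newstead}). Let $M$ be the closure in this space of the locus of vector bundles with determinant $L$, and let $\wt M\to M$ be any projective resolution of singularities. Write $q:X^k\to X_k$ for the map to the symmetric product, and let $E$ be a universal sheaf. The kernel $(q_*E^{\boxtimes k})^{S_k}$, introduced for smooth curves by Lee and Narasimhan \cite{LN}, defines a functor
$$\Phi_k:\Perf(X_k)\to\D(\wt M).$$

Suppose first that $X$ is smooth and $r=2$. The functor $\Phi_1$ is fully faithful by \cite{FK,Narasimhan1,Narasimhan2}. Lee and Narasimhan proved the same for $\Phi_2$ when $X$ is non-hyperelliptic and $g\ge16$, and conjectured it for all $k\le g-1$. Tevelev and Torres \cite{TT} and Xu and Yau \cite{XY} proved this conjecture, and Tevelev \cite{Tevelev} obtained a full semiorthogonal decomposition. In higher rank, Lee and Moon \cite{LM} proved the embedding for $r>2k$, and Xu \cite{Xu} has treated principal bundles. All these works concern smooth curves. In genus two there are related results for singular intersections of two quadrics (cf. \cite{Kuznetsov,PS}). We study the following question.

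\begin{ques}
For which $k$ is $\Phi_k$ fully faithful when $X$ has arbitrary singularities? When $r=2$, is it so for all $k\le g-1$?
\end{ques}

Let $\nu:\wt X\to X$ be the normalization, $\tilde g$ its genus, and $\delta_x$ the length of $\nu_*\cO_{\wt X}/\cO_X$ at $x$. Let $s$ be the number of singular points and $s'$ the number of points with $\delta_x\ge2$. Put
$$b=(r-1)(\tilde g+s-1)+s'.$$
For $r=2$ this is $\tilde g-1+\sum_x\min(\delta_x,2)$. If $X$ has only nodes and ordinary cusps, it is $(r-1)(g-1)$. Our main result is the following.

\begin{theo}\label{main}
For every integral projective curve $X$ with $g\ge2$ and every $r\ge2$, the functor $\Phi_k:\Perf(X_k)\to\D(\wt M)$ is fully faithful for $k\le b$.
\end{theo}

No better bound holds in terms of $r$, $\tilde g$ and the numbers $\delta_x$. In particular, the second part of the question has a negative answer.

\begin{theo}\label{sharp}
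Let $X$ be obtained from a smooth curve of genus $\tilde g$ by gluing disjoint sets of $\delta_1+1,\dots,\delta_s+1$ points, so that each singularity is analytically a union of coordinate axes. Assume that $g\ge2$ and $d\equiv-1 \pmod r$. Then $\Phi_{b+1}$ is not fully faithful.
\end{theo}

For $g\ge3$ we have $b\ge2$ unless $\tilde g=0$ and $s=1$. Thus the main theorem of \cite{LN} extends as follows.

\begin{coro}
Let $X$ be an integral projective curve with $g\ge3$ which is not a rational curve with exactly one singular point. Then $\Phi_2$ is fully faithful in every rank. For each $g\ge3$ there is a rational curve with one singular point for which $\Phi_2$ is not fully faithful in rank two.
\end{coro}

As in \cite{LN}, the functor $\Phi_k$ is the restriction of a functor on $\Perf([X^k/S_k])$. Let $\cA_k$ be the thick subcategory generated by the objects $q^*G\otimes\rho$, where $G\in\Perf(X_k)$ and $\rho$ is an irreducible representation of $S_k$ whose Young diagram has fewer than $r$ rows. It contains $\Perf(X_k)$, and it equals $\Perf([X^k/S_k])$ when $k<r$. We prove Theorem \ref{main} in the following stronger form.

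\begin{theo}\label{equivariant}
For $k\le b$, the functor $\Phi_k:\cA_k\to\D(\wt M)$ is fully faithful.
\end{theo}

The proof has two parts. We show that $\Phi_k$ is fully faithful for every $k$ once enough unstable sheaves are allowed. For this we use sheaves with sections, in the spirit of \cite{Thaddeus,TT}. The argument is a geometric analogue of the description of Weyl modules as induced modules in \cite{Xu}. We then remove the unstable sheaves by the quantization theorem \cite{Teleman,HL}, as is done for smooth curves in \cite{LM,TT,XY}. This requires a weight estimate at an arbitrary curve singularity, Proposition \ref{local}, which is the main new ingredient. The spaces on which we prove it extend the generalized parabolic bundles used for nodes by Bhosle \cite{Bhosle} and Sun \cite{Sun}.

\begin{rema}
For singular $X$ and $k\ge1$, the category $\D(X_k)$ contains objects with infinitely many nonzero self-extension groups, so it cannot replace $\Perf(X_k)$ in Theorem \ref{main}. For a particular curve and degree, the range of full faithfulness may be larger than $k\le b$. We do not determine it in general, but Proposition \ref{obstruction} gives an obstruction valid for every curve.
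\end{rema}

\noindent\textbf{Conventions}. The ground field is $\CC$. We write $\D(Y)$ for the bounded derived category of coherent sheaves and $\Perf(Y)$ for the perfect complexes. The degree of a sheaf $F$ on $X$ is $\chi(F)-(1-g)\operatorname{rk}F$. Smoothness, codimension and rational singularities of stacks are checked on smooth atlases. Resolutions of varieties with a group action are chosen to be projective, equivariant, and isomorphisms over the smooth locus (cf. \cite[Chapter 3]{Kollar}). We put $t^+=\max(t,0)$.

\section{Construction of functors}

Let $\cY$ be a stack of finite type, and let $E$ be a $\cY$-flat family of torsion-free sheaves of rank $r$ on $X$. The sheaf $E^{\boxtimes k}$ on $X^k\times\cY$ is $S_k$-equivariant and flat over $\cY$. Writing $\pi$ for the projections to $\cY$, we obtain
$$\Phi_k:\Perf([X^k/S_k])\to\Perf(\cY),\qquad G\mapsto R\pi_*(G\otimes E^{\boxtimes k})^{S_k}.$$
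The functor $q^*$ is fully faithful on $\Perf(X_k)$. By the projection formula, $\Phi_k\circ q^*$ is the functor of the introduction.

Put $W=\CC^{r-1}$ and fix a smooth point $p\in X$. The letters $A$ and $A'$ will denote positive powers of $\cO_X(p)$, ordered by degree. When $A$ and $A'$ are so large that $E\otimes A$ and $E\otimes A'$ have no $\rH^1$ on the fibers, we have vector bundles
$$V_A=\pi_*(E\otimes A)\otimes W,\qquad K_{A,A'}=(\Sym^kV_A)^\vee\otimes\Sym^kV_{A'}.$$
An element $\sigma$ of $H=\Hom(A\otimes W,A'\otimes W)$ induces a map $V_A\to V_{A'}$. This gives a linear map
\begin{equation}\label{natural}
\Sym^kH\to\rH^*(\cY,K_{A,A'}),\qquad \sigma^k\mapsto\Sym^k\sigma,
\end{equation}
whose source is placed in degree zero.

\begin{lemm}\label{criterion}
Suppose that for all large $A$, and all $A'$ large with respect to $A$, the map \eqref{natural} is an isomorphism. Then $\Phi_k$ is fully faithful on $\cA_k$.
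\end{lemm}

\begin{proof}
The bundle $\cO_X(p)^{\boxtimes k}$ descends to an ample line bundle on $X_k$, whose powers above any given bound generate $\Perf(X_k)$ as a thick subcategory. By Schur--Weyl duality, the irreducible summands of $W^{\otimes k}$ are the representations with fewer than $r$ rows. Hence the objects $G_A=(A\otimes W)^{\boxtimes k}$, for $A$ above any given bound, generate $\cA_k$.

The K\"unneth formula gives $\Phi_k(G_A)=\Sym^kV_A$. It also gives $R\Hom(G_A,G_{A'})=\Sym^kH$ when $\rH^1(A^{-1}\otimes A')=0$. The map induced by $\Phi_k$ is \eqref{natural}. The property that $\Phi_k$ induces an isomorphism on $R\Hom$ is preserved by cones and summands in either variable. Apply this first in the second variable and then in the first.
\end{proof}

\section{Geometry of Grassmann bundles}

In this section we construct a stack with rational singularities on which the groups in \eqref{natural} can be computed.

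\subsection{Lattices at a singular point}

Fix a singular point. Let $(O,\fm)$ be its local ring, $\wt O$ the normalization, $\fc\subset\fm$ the conductor, and $\delta=\dim\wt O/O$. Put $\wt\Lambda=\wt O^{\,r}$. A \emph{lattice} is an $O$-submodule between $\fc\wt\Lambda$ and $\wt\Lambda$. The connected group
$$\Gamma=\{\gamma\in\GL_r(\wt O/\fc):\det\gamma\in\CC^*\}$$
acts on lattices.

Since $O$ is not regular, the ring $\End_O(\fm)\subset\wt O$ is larger than $O$. So $\End_O(\fm)/\fm$ contains a nontrivial idempotent or a nonzero element of square zero. It therefore has a subalgebra $R$ isomorphic to $\CC\times\CC$ or $\CC[\epsilon]/(\epsilon^2)$. Let $O'\supset O$ be the preimage of $R$.

Consider the datum formed by the lattices $\Lambda^-=\fm^{\oplus r}$ and $\Lambda^+=(O')^r$, together with the line $\ell$ spanned by the following alternating form on $Q=\Lambda^+/\Lambda^-=R^r$:
$$\textstyle\bigwedge^r_\CC R^r\xrightarrow{\ \det\ }R\to R/\CC\cong\CC.$$
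When $R=\CC[\epsilon]/(\epsilon^2)$, we add to the datum the preimage $\Lambda^0\subset\Lambda^+$ of $\epsilon R^r$. Nested lattices of these colengths, with a line in $\bigwedge^rQ^\vee$, form a projective $\Gamma$-scheme. Let $N'$ be a resolution of the closure of the orbit of our datum. The following closed conditions hold at every point of $N'$.
\begin{enumerate}
\item[(a)] The lattices $\Lambda^\pm$ are $O'$-modules and $\fm Q=0$. Thus every subspace between $\Lambda^-$ and $\Lambda^+$ is a lattice.
\item[(b)] If $R=\CC\times\CC$, then $Q$ is the sum of two eigenspaces of dimension $r$, and $\ell$ lies in the span of their two determinant forms.
\item[(c)] If $R=\CC[\epsilon]/(\epsilon^2)$, then $\ell$ vanishes whenever two of its arguments lie in $\Lambda^0/\Lambda^-$.
\end{enumerate}

Let $\wh N=\Gr(r,Q)\to N'$ be the Grassmann bundle. It carries a universal lattice $\Lambda$ with $\Lambda^-\subset\Lambda\subset\Lambda^+$. Let $N\subset\wh N$ be the divisor on which $\ell$ vanishes on $\Lambda/\Lambda^-$, so that
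$$\cO(-N)=\ell\otimes\det(\Lambda/\Lambda^-).$$

\begin{prop}\label{rational}
The scheme $N$ is an irreducible variety with rational singularities. It has a dense open $\Gamma$-orbit, which $\Lambda$ identifies with the orbit of the lattice $O^r$.
\end{prop}

\begin{proof}
We use two results of Elkik \cite{Elkik}. In a flat proper family, having rational singularities is an open condition on the fibers. A flat family over a smooth base whose fibers have rational singularities has a total space with rational singularities.

The hyperplanes which cut $\Gr(r,2r)$ in a variety with rational singularities thus form an open $\GL_{2r}$-invariant set. This set contains the unique closed orbit, which consists of Schubert divisors (cf. \cite{Ramanathan}). So it contains every hyperplane. Consequently the fibers of the flat map $N\to N'$ are connected and have rational singularities, which proves the first assertion.

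Over the original datum, consider the points of $N$ at which $\Lambda/\Lambda^-$ generates $R^r$ over $R$. Such a subspace is spanned by the columns of a matrix in $\GL_r(R)$ with determinant in $\CC^*$. These matrices lift to the stabilizer of the datum in $\Gamma$. Hence this nonempty open subset of the fiber lies in one orbit. Finally, the stabilizer of $O^r$ fixes the datum.
\end{proof}

\subsection{Weights at fixed points}

Write $\wt\Lambda=\wt\Lambda_1\oplus\wt\Lambda_2$ with free summands of positive ranks $r_1,r_2$. Let $\lambda:\Gm\to\Gamma$ act on them with weights $0$ and $-1$. Subscripts $1$ and $2$ denote the corresponding weight spaces. For a $\lambda$-stable lattice $F$, put
$$e(F)=r_1\dim(\wt\Lambda_2/F_2)-r_2\dim(\wt\Lambda_1/F_1).$$
For a fixed point $y$ of a smooth $\Gm$-variety, let $-\eta(y)$ be the sum of the negative weights of the tangent space.

\begin{prop}\label{local}
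Let $y\in\wh N$ be fixed by $\lambda$, and let $\tau$ be the weight of $\cO(-N)$ at $y$. Then
$$\eta(y)-\tau^+\ge e(\Lambda)+r_1r_2.$$
The inequality is strict if $\delta\ge2$.
\end{prop}

We need three lemmas. Let $y'\in N'$ be the image of $y$. The group $\fn=\Hom_{\wt O}(\wt\Lambda_1,\wt\Lambda_2)$ acts on $N'$ through $h\mapsto1+h\in\Gamma$. Let $c$ be the dimension of the $\fn$-orbit of $y'$. The tangent space of this orbit has weight $-1$, so $\eta(y')\ge c$.

\begin{lemm}\label{orbit}
If a lattice $F$ is preserved by the stabilizer of $y'$ in $\Gamma$, then $c\ge e(F)$. The inequality is strict if $F_1$ is not an $\wt O$-module.
\end{lemm}

\begin{proof}
General elements $f_1,\dots,f_{r_1}$ of $F_1$ form an $\wt O$-basis of $\wt OF_1$. In $\Hom_{\wt O}(\wt OF_1,\wt\Lambda_2)$, the maps sending every $f_i$ into $F_2$ have codimension $r_1\dim(\wt\Lambda_2/F_2)$. They include the stabilizer of $y'$ in $\fn$. The subspace $\fn$ has codimension $r_2\dim(\wt\Lambda_1/\wt OF_1)$. Hence $c\ge e(F)+r_2\dim(\wt OF_1/F_1)$.
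\end{proof}

The line $\ell$ at $y'$ lies in $\bigwedge^jQ_1^\vee\otimes\bigwedge^{r-j}Q_2^\vee$ for some $j$. In case (b), choose an eigenspace whose determinant form occurs in $\ell$ with nonzero coefficient, and define $\Lambda^0$ to be the kernel of the projection of $\Lambda^+$ onto it. In both cases put
$$Q'=\Lambda^0/\Lambda^-,\qquad Q''=\Lambda^+/\Lambda^0,\qquad i=\dim Q''_1.$$
Lemma \ref{orbit} applies to $\Lambda^-$, $\Lambda^0$ and $\Lambda^+$.

\begin{lemm}\label{middle}
Either $i\le j$, or $i=j+1$ and $c>e(\Lambda^0)$.
\end{lemm}

\begin{proof}
In case (b) we have $i=j$. In case (c), a generator of $\ell$ induces an element of $(Q')^\vee\otimes\bigwedge^{r-1}(Q'')^\vee$. Up to a scalar, this is a homogeneous linear map $\theta:Q'\to Q''$. If $\theta=0$, then $\ell=\det(Q'')^\vee$ and $i=j$. Otherwise $\theta$ has weight $i-j$, which is at most $1$.

If this weight is $1$, the image of $\theta$ is a nonzero subspace of $Q''_1$. Its preimage $F\subset\Lambda^+$ is a lattice preserved by the stabilizer of $y'$. Therefore $c\ge e(F)\ge e(\Lambda^0)+r_2$.
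\end{proof}

\begin{lemm}\label{limit}
Suppose that $\delta\ge2$ and that $y'=\lim_{t\to0}\lambda(t)y_0$ for a point $y_0$ of the open orbit of $N'$. Then $c>e(\Lambda^+)$ and $i\le j$. Moreover $j\ge1$ if $Q_1\ne0$.
\end{lemm}

\begin{proof}
The limit of a lattice is the sum of its intersection with $\wt\Lambda_1$ and its projection to $\wt\Lambda_2$. At $y_0$ the lattice $\Lambda^+$ is $O'$-free, has colength $r(\delta-1)$, and generates $\wt\Lambda$ over $\wt O$. So at $y'$ the $O'$-module $\Lambda^+_2$ contains an $\wt O$-basis of $\wt\Lambda_2$, and its colength is at most $r_2(\delta-1)$. This says that $e(\Lambda^+)\le0$.

If $e(\Lambda^+)<0$, the first assertion follows from $c\ge0$. If $e(\Lambda^+)=0$, then $\Lambda_2^+$ is $O'$-free, and hence so is $\Lambda_1^+$. Since $O'\ne\wt O$, Lemma \ref{orbit} gives $c>e(\Lambda^+)$.

Identify the space $Q$ at $y_0$ with $R^r$, and let $B\subset R^r$ be the image of $\Lambda^+\cap\wt\Lambda_1$. Then $Q_1=B$ and $Q_2=R^r/B$. The limit of $\ell$ is its term of lowest weight. Thus $j$ is the largest possible number of columns in $B$ of a matrix over $R$ whose determinant is not in $\CC$.

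The determinants of the matrices with a given nonzero column fill a nonzero ideal of $R$, and no such ideal lies in $\CC$. So $j\ge1$ if $B\ne0$. To prove $i\le j$ we may assume that we are in case (c). Choose $i$ vectors of $B$ which are independent modulo $\epsilon$, and extend them to an $R$-basis. Multiplying the last vector by $\epsilon$ gives a determinant outside $\CC$. As $B$ is an $R$-module, at least $i$ columns still lie in $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Write $e=e(\Lambda)$ and
$$u=\dim(\Lambda/\Lambda^-)_1=r_1+a,\qquad v=\dim(\Lambda^+/\Lambda)_2=r_2+a'.$$
Then $\eta(y)=\eta(y')+uv$ and $\tau=u-j$. From $j\ge0$ and $r-j\le\dim Q_2=r-u+v$ we get $\tau\le\min(u,v)$. Counting dimensions gives
$$e(\Lambda^-)=e-ra,\quad e(\Lambda^+)=e-ra',\quad e(\Lambda^0)=e+r(\tau-a-a')+r(j-i).$$

Let $\alpha=\min(a,a')$ and $\beta=\max(a,a')$. Lemma \ref{orbit} gives $c\ge e-r\alpha$. If $\tau>\beta$, Lemmas \ref{orbit} and \ref{middle} give $c\ge e-r\alpha+r(\tau-\beta-1)+1$. In all cases, therefore,
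\begin{equation}\label{cbound}
c\ge e-r\alpha+(\tau-\beta)^+.
\end{equation}
Put $w=u$ if $a\le a'$, and $w=v$ otherwise. Then $uv-r\alpha=r_1r_2+\alpha^2+w(\beta-\alpha)$. Hence $\Delta=\eta(y)-\tau^+-e-r_1r_2$ is the sum of
\begin{align*}
\Delta_1&=\eta(y')-c,\\
\Delta_2&=c-e+r\alpha-(\tau-\beta)^+,\\
\Delta_3&=\alpha^2+w(\beta-\alpha)+(\tau-\beta)^+-\tau^+.
\end{align*}
We have $\Delta_1\ge0$, and $\Delta_2\ge0$ by \eqref{cbound}. If $\tau\le0$, then clearly $\Delta_3\ge0$. If $\tau>0$, then $w\ge1$ and
$$\Delta_3\ge\alpha^2+(\beta-\alpha)-\beta=\alpha^2-\alpha\ge0.$$
This proves $\Delta\ge0$.

Now suppose that $\delta\ge2$ and $\Delta=0$. Let $Z$ be the component of $(N')^\lambda$ through $y'$, and let $N'_Z$ be its attracting set. The latter is smooth, and its tangent space at $y'$ is the part of $T_{y'}N'$ of nonnegative weight \cite{BB}. Since $\Delta_1=0$, the $\fn$-orbit accounts for all the negative weights. So $\fn\cdot N'_Z$ is dense in $N'$, and $N'_Z$ meets the open orbit.

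The number $\Delta$ is constant on the component of $\wh N^\lambda$ through $y$, and this component maps onto $Z$. After moving $y$ within it, we may assume that Lemma \ref{limit} applies. At the new point we still have $\Delta_2=\Delta_3=0$.

As $i\le j$, we have $c\ge e-r\alpha+r(\tau-\beta)$. So $\Delta_2=0$ forces $\tau\le\beta$ and $c=e-r\alpha$. Since $c>e-ra'$, it follows that $a<a'$. Now $\Delta_3=0$ reads
$$\tau^+=a^2+u(a'-a).$$
The right side is positive, because $u=r_1$ when $a=0$. It is also at least $u$. Since $\tau=u-j$, we get $j=0$ and $u>0$. This contradicts the last assertion of Lemma \ref{limit}.
\end{proof}

\subsection{The global model}

Let $\cT$ be the stack of torsion-free sheaves of rank $r$ and degree $d$ on $X$. For $\mu\ge d/r$, let $\cT_\mu$ be the quasi-compact open substack of sheaves all of whose subsheaves have slope at most $\mu$. Thus $\cT_{d/r}$ is the stable locus.

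Let $\Bun(X)$ be the fiber over $L$ of the determinant map from the stack of rank $r$ vector bundles to the Picard scheme. Define $\cB=\Bun(\wt X)$ in the same way using $\nu^*L$. The stack $\cB$ is smooth and irreducible. Denote its universal bundle by $\wt E$.

Trivialize $L$ near the singular points. At each singular point $x$, the frames of $\wt E/\fc\wt E$ with constant determinant form a $\Gamma_x$-torsor over $\cB$. Let $\cN\subset\wh\cN$ be the associated bundles over $\cB$ with fibers $\prod N_x\subset\prod\wh N_x$. The lattices $\Lambda_x$ define a subsheaf $E\subset\nu_*\wt E$, and hence a morphism $\wh\cN\to\cT$.

The stack $\wh\cN$ is smooth, and $\cN$ is the complete intersection of $s$ divisors $\cN_x$ in it. By Proposition \ref{rational}, $\cN$ is irreducible, has rational singularities, and contains $\Bun(X)$ as a dense open substack. Let $\cN_\mu$ and $\wh\cN_\mu$ be the preimages of $\cT_\mu$.

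\begin{prop}\label{projective}
The morphism $\wh\cN\to\cT$ is projective. For a vector bundle $V$ on $M$ we have $\rH^*(\cN_{d/r},V)\cong\rH^*(\wt M,V)$.
\end{prop}

\begin{proof}
The stack $\wh\cN$ is projective over the stack of pairs consisting of $\wt E\in\cB$ and an $\cO_X$-submodule $\fc\wt E\subset E\subset\wt E$ of colength $r\delta_x$ at each $x$. The subsheaf $\fc\wt E$ determines $\wt E$. So this stack maps monomorphically to a relative Quot scheme of finite length quotients of $E$ over $\cT$. To see that the map is a closed immersion, we check the valuative criterion.

Let $E$ be a family over a discrete valuation ring, and let $F\subset E$ be the flat extension of the subsheaf $\fc\wt E$ given on the generic fiber. The product of a local section of $\nu_*\cO_{\wt X}$ and a local section of $F$ is a section of $E$ away from the singular points of the closed fiber. Since $E$ has depth two at these points, the product lies in $E$, and hence in $F$. Thus $F$ is a flat family of torsion-free sheaves on $\wt X$, and $\fc^{-1}F$ is the required extension of $\wt E$.

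The stable locus of $\cT$ is the product of its moduli space with $B\Gm$, and scalar automorphisms lift to $\cN$. So $\cN_{d/r}=M'\times B\Gm$, where $M'\to M$ is projective and birational and $M'$ has rational singularities. A common resolution of $M'$ and $\wt M$ gives the second assertion.
\end{proof}

\subsection{Vanishing of local cohomology}

We use the quantization theorem in the following form.

\begin{theo}[{\cite[Section 2]{Teleman}, \cite[Theorem 3.29]{HL}}]\label{quant}
Let $G=\GL_m$ act on a smooth quasi-projective variety $Y$, and let $\lambda$ be a cocharacter with associated parabolic subgroup $P$. Let $Z$ be a component of $Y^\lambda$ with attracting set $Y_Z$. Suppose that $G\times^PY_Z\to Y$ is a closed immersion with image $S$. Let $-\eta$ be the sum of the weights of the normal space $(T_zY)_{<0}/\fg_{<0}$ of $S$ at $z\in Z$. If the weights of an equivariant vector bundle $V$ at $z$ are less than $\eta$, then $\rH^*_S(Y,V)^G=0$.
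\end{theo}

Let $\cU$ be a quasi-compact open substack either of $\cT$, or of the stack of pairs $(E,\phi)$ with $E\in\cT$ and $\phi:A^{-1}\otimes W^\vee\to E$ injective. Fix a rank $r_1<r$ and a degree. Call a subsheaf $E_1\subset E$ \emph{special} if it has this rank and degree and, in the case of pairs, contains the image of $\phi$. We assume the following.
\begin{enumerate}
\item[$(*)$] An object of $\cU$ has at most one special subsheaf $E_1$. This subsheaf has no nontrivial first order deformation as a special subsheaf, and the object $E_1\oplus E/E_1$ belongs to $\cU$.
\end{enumerate}

Let $\cY\to\cU$ be projective with $\cY$ smooth. A \emph{split point} is a point $z$ of $\cY$ with a homomorphism $\Gm\to\operatorname{Aut}(z)$ for which $E=E_1\oplus E_2$ has weights $0$ and $-1$, with $E_1$ special. Let $-\eta(z)$ be the sum of the negative weights of the tangent complex at $z$, infinitesimal automorphisms being counted with multiplicity $-1$.

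\begin{prop}\label{strata}
The locus $\cS\subset\cY$ on which $E$ has a special subsheaf is closed. It is a finite union of smooth strata, each containing a split point $z$. The codimension of such a stratum is the number of negative weights at $z$, counted as above, and is at most $\eta(z)$.

If the weights of a vector bundle $V$ are less than $\eta(z)$ at every split point, then the restriction $\rH^*(\cY,V)\to\rH^*(\cY\setminus\cS,V)$ is an isomorphism.
\end{prop}

\begin{proof}
Write $\cU=[T/G]$, where the quasi-projective scheme $T$ parametrizes objects with a basis of $\rH^0(E(np))$ for some large $n$, and $G$ changes the basis. The relative Quot scheme of special subsheaves is proper over $T$. By $(*)$ it is a closed subscheme $S\subset T$.

The subspace $\rH^0(E_1(np))$ gives an equivariant map from $S$ to a Grassmannian $G/P$. So $S=G\times^PS_0$, where $S_0$ is a fiber. Let $\lambda$ have weight $0$ on the subspace fixed by $P$ and weight $-1$ on a complement. Let $Z_0\subset T^\lambda$ be the open and closed subset on which the summand of weight $0$ is special. Taking a limit under $\lambda$ replaces a filtered object by its associated graded object. Hence, by $(*)$, the points of $S_0$ are exactly the points attracted to $Z_0$.

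Put $Y=T\times_\cU\cY$. As $Y\to T$ is projective, the preimage of $S_0$ is the union of the attracting sets $Y_Z$ of the components $Z$ of $Y^\lambda$ over $Z_0$. These sets are smooth and $P$-stable \cite{BB}. Order them by the weight on $Z$ of a linearized ample line bundle, so that each is closed after its predecessors are removed. By base change from $T$, each $G\times^PY_Z$ is then a closed subvariety of the complement of the preceding ones. Apply Theorem \ref{quant} to them in turn, noting that the tangent complex of $\cY$ is $\fg\to T_zY$.
\end{proof}

\begin{lemm}[{cf. \cite{HO}}]\label{depth}
Let $f:\wt Y\to Y$ be a resolution of a variety, $V$ a vector bundle on $Y$, and $C\subset Y$ a closed subset of codimension at least $n$. Then $\rH^i_{f^{-1}C}(\wt Y,f^*V)=0$ for $i<n$.
\end{lemm}

\begin{proof}
By Grauert--Riemenschneider vanishing, $Rf_*\cO_{\wt Y}[\dim Y]$ is the Grothendieck dual of the sheaf $f_*\omega_{\wt Y}$. By local duality, the local cohomology of $Rf_*\cO_{\wt Y}$ at a point of codimension $h$ is concentrated in degree $h$. Every point of $C$ has $h\ge n$.
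\end{proof}

\section{Cohomology groups}

We now compute the cohomology of $K=K_{A,A'}$ on $\cN_\mu$. The bundles $A$ and $A'$ are always so large that $K$ is defined on $\cT_\mu$.

\subsection{Contribution of unstable sheaves and its consequences}

\begin{prop}\label{unstable}
Let $d/r\le\mu_0\le\mu$.
\begin{enumerate}
\item The restriction $\rH^*(\cN_\mu,K)\to\rH^*(\cN_{\mu_0},K)$ is an isomorphism if $k\le b$.
\item For any $k$, it is an isomorphism if $\mu_0$ exceeds a bound independent of $\mu$, $A$ and $A'$.
\item The codimension of $\cN\setminus\cN_\mu$ in $\cN$ tends to infinity with $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Order the unstable sheaves lexicographically by the slope and the rank $r_1$ of their maximal destabilizing subsheaf $E_1$. Finitely many values occur in $\cT_\mu$. Let $\cU$ be the open substack on which this pair is at most a given value. A subsheaf with the given slope and rank is then the maximal destabilizing subsheaf, and $\Hom(E_1,E/E_1)=0$. So $(*)$ holds, and Proposition \ref{strata} applies to the preimage of $\cU$ in $\wh\cN$.

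A split point $z$ consists of a splitting $\wt E=\wt E_1\oplus\wt E_2$ and fixed points $y_x\in\wh N_x$. The integer
$$\kappa=r_2\chi(E_1)-r_1\chi(E_2)=r_2\chi(\wt E_1)-r_1\chi(\wt E_2)+\sum_xe(\Lambda_x)$$
is positive, and it tends to infinity with the slope of $E_1$. The negative part of the tangent complex of $\cB$ has weight $-1$ and virtual dimension
\begin{equation}\label{base}
-\chi(\wt E_1^\vee\otimes\wt E_2)=r_1r_2(\tilde g-1)+\kappa-\sum_xe(\Lambda_x).
\end{equation}
Adding $\sum\eta(y_x)$ to this number gives $\eta(z)$. We have $r_1r_2\ge r-1$ and $\tilde g+s\ge1$. So Proposition \ref{local} yields
$$\eta(z)-\sum_x\tau_x^+\ge r_1r_2(\tilde g+s-1)+s'+\kappa\ge b+\kappa.$$

The weights of $K$ at $z$ are at most $k$. The Koszul resolution of $K|_\cN$ on $\wh\cN$ is made of the bundles $K(-\sum_{x\in J}\cN_x)$, where $J$ runs over the sets of singular points. Their weights are at most $k+\sum\tau_x^+$. Hence removing the locus under consideration does not change the cohomology of $K|_\cN$ if $k<b+\kappa$. Removing these loci one at a time proves (1) and (2).

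The codimension in $\wh\cN$ of the stratum through $z$ is at least the number \eqref{base}. The numbers $e(\Lambda_x)$ are bounded, and $\cN$ has codimension $s$ in $\wh\cN$. This proves (3).
\end{proof}

\begin{coro}\label{structure}
The variety $M$ is nonempty, and $\rH^*(\cN_\mu,\cO)=\CC$ for every $\mu\ge d/r$.
\end{coro}

\begin{proof}
Proposition \ref{unstable} with $k=0$ shows that these groups do not depend on $\mu$. In particular $\cN_{d/r}$ is nonempty. For large $A$, every stable vector bundle with determinant $L$ is an extension of $L\otimes A^{r-1}$ by $A^{-1}\otimes W^\vee$. Hence $\wt M$ is unirational and $\rH^*(\wt M,\cO)=\CC$. Now use Proposition \ref{projective}.
\end{proof}

\subsection{Computation of $\rH^i(\cN_\mu,K)$}

\begin{prop}\label{sections}
Fix $k$ and $n$. Let $\mu$ be large, let $A$ be large with respect to $\mu$, and let $A'$ be large with respect to $A$. Then the map \eqref{natural} for $\cY=\cN_\mu$ is an isomorphism in degrees at most $n$.
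\end{prop}

\begin{proof}
Take $\mu$ so large that $\cN\setminus\cN_\mu$ has codimension at least $n+2+(r-1)^2g$. Fix $n+2$ smooth points of $X$. Take $A$ so large that for all $E\in\cT_\mu$ the sheaf $E\otimes A$ is globally generated, has no $\rH^1$, and has sections with arbitrary values at these points. Take $A'\ge A$ with $\rH^1(A^{-1}\otimes A')=0$.

\smallskip
\emph{Step 1: the stack of pairs.} Let $\cU$ be the stack of pairs $(E,\phi)$ such that $E\in\cT$, the map $\phi:A^{-1}\otimes W^\vee\to E$ is injective, and $\rH^1(\coker\phi\otimes A)=0$. For such a pair
\begin{equation}\label{h1}
h^1(E\otimes A)\le(r-1)g.
\end{equation}
This bounds from below the degrees of the quotients of $E$, so $\cU$ is quasi-compact.

The part $\cP_\mu$ of $\cU\times_\cT\cN$ lying over $\cN_\mu$ is the locus of injective maps in the vector bundle $\Tot(V_A)\to\cN_\mu$. It is irreducible and has rational singularities. Let $\cP$ be its closure in $\cU\times_\cT\cN$, and let $\wt\cP\to\cP$ be a resolution. Then $\wt\cP$ is smooth, irreducible and projective over $\cU$.

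On $\cU$ there is an exact sequence of vector bundles
$$0\to H\otimes\cO\to V_{A'}\to C\to0,\qquad C=\pi_*(\coker\phi\otimes A')\otimes W.$$
Its first map is $\sigma\mapsto\sigma(\phi)$, where $\phi$ is regarded as a section of $E\otimes A\otimes W$.

\smallskip
\emph{Step 2: $\rH^*(\wt\cP,\Sym^mC)=0$ for $m\ge1$.} Let $\cU_l\subset\cU$ be the open substack on which the torsion of $\coker\phi$ has length at most $l$. Call $E_1$ special if it contains the image of $\phi$ with colength $l$. On $\cU_l$ such a subsheaf is the saturation of the image. Its first order deformations form the space $\Hom(E_1/\operatorname{im}\phi,E/E_1)$, which is zero. Passing to $E_1\oplus E/E_1$ changes neither the length of the torsion nor $\rH^1(\coker\phi\otimes A)$. So $(*)$ holds.

At a split point $z$, the torsion of $\coker\phi$ has weight $0$ and the torsion-free quotient has weight $-1$. Thus the weights of $\Sym^mC$ are at most $0$, and they equal $-m$ when $l=0$.

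If $E$ is a vector bundle in $\cT_\mu$, then $r-1$ general sections of $E\otimes A$ are independent at every point of $X$. So the locus $l=0$ is dense in $\wt\cP$. For $l>0$ the strata therefore have positive codimension, and $\eta(z)>0$. For $l=0$ we have $\eta(z)\ge0$. In both cases the weights are less than $\eta(z)$. By Proposition \ref{strata} we can remove the loci in decreasing order of $l$ without changing the cohomology. After $l=0$ nothing remains, which proves the claim.

The cokernel of
\begin{equation}\label{sym}
\Sym^kH\otimes\cO\to\Sym^kV_{A'},\qquad\sigma^k\mapsto\sigma(\phi)^k,
\end{equation}
is filtered by sums of copies of $\Sym^mC$ with $m\ge1$. Hence \eqref{sym} induces an isomorphism on the cohomology of $\wt\cP$.

\smallskip
\emph{Step 3: comparison with $\cN_\mu$.} By \eqref{h1}, the fiber dimension of $\cP\to\cN$ exceeds its generic value by at most $(r-1)^2g$. So $\cP\setminus\cP_\mu$ has codimension at least $n+2$ in $\cP$. Apply Lemma \ref{depth} to a presentation of $\cP$ as a quotient by a general linear group, and take invariants. Since $\cP_\mu$ has rational singularities, it follows that \eqref{sym} induces an isomorphism on $\rH^i(\cP_\mu,-)$ for $i\le n$.

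A map $\phi$ which is not injective drops rank at each of the $n+2$ chosen points. So the complement of $\cP_\mu$ in the Cohen--Macaulay stack $\Tot(V_A)$ has codimension at least $n+2$. Thus \eqref{sym} also induces an isomorphism on $\rH^i(\Tot(V_A),-)$ for $i\le n$.

Finally, push forward to $\cN_\mu$. The structure sheaf of $\Tot(V_A)$ becomes $\bigoplus_m(\Sym^mV_A)^\vee$. Scalar automorphisms act on $V_A$ and $V_{A'}$ with weight one, and only summands of weight zero have cohomology. We obtain isomorphisms
$$\Sym^kH\otimes\rH^i(\cN_\mu,\cO)\to\rH^i(\cN_\mu,K),\qquad i\le n,$$
which are induced by $\sigma^k\mapsto\Sym^k\sigma$. Corollary \ref{structure} completes the proof.
\end{proof}

\section{Proof of the embedding of $\Perf(X_k)$ into $\D(\wt M)$}

\begin{theo}\label{stack}
The functor $\Phi_k:\cA_k\to\Perf(\cN_{\mu_0})$ is fully faithful if $\mu_0$ is large with respect to $k$. If $k\le b$, it is fully faithful for every $\mu_0\ge d/r$.
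\end{theo}

\begin{proof}
The stack $\cN_{\mu_0}$ is the quotient of a variety by a reductive group. So there is an $n$ such that its quasi-coherent sheaves have no cohomology in degrees above $n$. Choose $\mu\ge\mu_0$, $A$ and $A'$ as in Proposition \ref{sections} for this $n$. By that proposition and Proposition \ref{unstable}, the map \eqref{natural} for $\cN_{\mu_0}$ is an isomorphism in degrees at most $n$, and hence in all degrees. Apply Lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{equivariant}]
Let $k\le b$. We have just seen that \eqref{natural} is an isomorphism for $\cN_{d/r}$. On this stack $K$ is pulled back from $M$. By Proposition \ref{projective}, the map \eqref{natural} is also an isomorphism for $\wt M$. Lemma \ref{criterion} gives Theorem \ref{equivariant}, and restriction to $\Perf(X_k)$ gives Theorem \ref{main}.
\end{proof}

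\section{Sharpness of the bound}

We first give an obstruction which applies to every integral curve.

\begin{prop}\label{obstruction}
Suppose that the locus of unstable bundles in $\Bun(X)$ has an irreducible component of codimension $k$. Then $\Phi_k:\Perf(X_k)\to\D(\wt M)$ is not fully faithful.
\end{prop}

\begin{proof}
Choose $\mu$ so large that $\cN_\mu$ meets the component and Theorem \ref{stack} applies to $\cN_\mu$. Replacing each $N_x$ by an equivariant resolution gives a resolution $[Y/G]$ of $\cN_\mu$, where $Y$ is smooth and $G$ is a general linear group. Let $S\subset Y$ be the unstable locus, and let $S'$ be its component corresponding to the given one.

For distinct smooth points $x_1,\dots,x_k$, the skyscraper sheaf at $\sum x_i\in X_k$ is perfect. Its image under $\Phi_k$ is $\bigotimes E_{x_i}$. Put $V=\bigotimes\End(E_{x_i})$. Suppose that $\Phi_k$ is fully faithful on $\wt M$. By Theorem \ref{stack} and the rationality of the singularities of $\cN$, the restriction $\rH^*(Y,V)^G\to\rH^*(Y\setminus S,V)^G$ is then an isomorphism. We will contradict this by constructing a nonzero element of $\rH^k_S(Y,V)^G$ for suitable points $x_i$.

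Since $Y$ is smooth, the sheaves $\cH^i_{S'}(\cO_Y)$ vanish for $i<k$, and $\cH^k_{S'}(\cO_Y)$ embeds into its stalk at the generic point of $S'$. The fundamental class of $S'$ (cf. \cite{ElZein}) is a global section of $\cH^k_{S'}(\Omega_Y^k)$. Where $S'$ is smooth with equations $f_1,\dots,f_k$, it is the class of $df_1\wedge\dots\wedge df_k/(f_1\cdots f_k)$.

Let $t_i$ be a local coordinate at $x_i$, and let $h_i$ be a section of the bundle $\ad E_{x_i}$ of traceless endomorphisms over an affine open subset of $Y$. Regluing near $x_i$ by $1+\epsilon h_i/t_i$, and keeping the data at the singular points, gives a first order deformation of the family. It lifts to a vector field $\xi_i$, which is unique up to fields tangent to the $G$-orbits.

Contract the fundamental class with $\xi_1\wedge\dots\wedge\xi_k$. At the generic point of $S'$ the result is the class of
$$\det(\xi_if_j)/(f_1\cdots f_k).$$
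This depends only on the components of the $\xi_i$ normal to $S'$. As $S'$ is $G$-invariant, the result is independent of the lifts and multilinear in the $h_i$. So these local sections glue to an invariant element of $\rH^k_{S'}(Y,\bigotimes(\ad E_{x_i})^\vee)$. The coefficient bundle is a direct summand of $V$.

A general point of $S'$ corresponds to a vector bundle $E$. Its first order deformations with fixed determinant form $\rH^1(X,\ad E)$. A section of the torsion-free sheaf $\ad E\otimes\omega_X$ which vanishes at infinitely many smooth points is zero. By Serre duality, the regluings at any infinite set of smooth points therefore span $\rH^1(X,\ad E)$. We can thus choose distinct points $x_i$ and elements $h_i$ successively so that the $\xi_i$ form a basis of the normal space of $S'$.

For this choice our class is nonzero at the generic point of $S'$. Near that point $S$ and $S'$ coincide, so the image of the class in $\rH^k_S(Y,V)^G$ is nonzero.
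\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $X'\to X$ be the normalization at the $s'$ points with $\delta_x\ge2$. The curve $X'$ is nodal of arithmetic genus $g'=\tilde g+s-s'$. Let $F$ be a direct sum of $r-1$ line bundles on $X'$ of total degree $-(rs'+1)$. Then
$$\chi(F)=-(rs'+1)-(r-1)(g'-1)=-(b+1).$$
As this is negative, we may take the summands to be general of degree at most $g'-1$. Then $h^0(F)=0$ and $h^1(F)=b+1$.

Since $d\equiv-1\pmod r$ and $\operatorname{Pic}^0(X')$ is divisible, there is a line bundle $J$ on $X'$ such that $J^r\otimes\det F$ is the pullback of $L$. Consider the subbundle $J\subset J\oplus(J\otimes F)$. At this point the relative Quot scheme is unramified over $\Bun(X')$, because $h^0(F)=0$. Its dimension there is at least $\dim\Bun(X')-h^1(F)$. So the bundles $E'$ having a line subbundle $J'$ of degree $\deg J$ contain a locus of codimension at most $b+1$ in $\Bun(X')$. The pullback map $\Bun(X)\to\Bun(X')$ is smooth and surjective, so the same holds for the preimage of this locus.

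Let $E$ be a bundle in the preimage, and let $D\subset X'$ be the reduced divisor over the $s'$ normalized points. Then $E$ contains the direct image of $E'(-D)$, and hence that of $J'(-D)$. With sums taken over these $s'$ points, we have
$$r\chi(J'(-D))-\chi(E)=(rs'+1)-r\sum(\delta_x+1)+r\sum\delta_x=1.$$
Thus $E$ is unstable.

It follows that the unstable locus of $\Bun(X)$ has a component of some codimension $k\le b+1$. By Proposition \ref{obstruction}, the functor $\Phi_k$ is not fully faithful. Theorem \ref{main} forces $k=b+1$.
\end{proof}

\end{document}
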